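\documentclass[final,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{mytheorem}{Theorem}
\newtheorem{mylemma}{Lemma}
\newtheorem{mycorollary}{Corollary}
\newtheorem{myremark}{Remark}
\newenvironment{pf}{\par\indent{\it Proof:~}}{\hfill$\Box$\par\medskip}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{An optimal interface preconditioner for incompressible Stokes equations with continuous pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A preconditioner is constructed for the FETI-DP system of Li and Tu, whose unknowns are the interface pressures and the Lagrange multipliers of a Stokes discretization with continuous pressure. For Taylor-Hood and modified Taylor-Hood elements, in two and three dimensions, the condition number is proved to be bounded by a constant. The constant is independent of the mesh size, of the number, sizes and shapes of the subdomains, of the primal constraints, and of the inf-sup constant $\beta$ of the domain. The preconditioner consists of a multilevel sum over the interface and one small Stokes problem, and it requires no subdomain solves. A block diagonal variant without the small Stokes problem is also analyzed. On regular subdomains in the plane, its condition number is $O(\beta^{-2})$ with primal edge averages and $O(\beta^{-2}(1+\log(H/h)))$ with primal corners only. No local preconditioner can improve the latter bound.
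\end{abstract}

{\bf keywords} domain decomposition, incompressible Stokes, FETI-DP, multilevel preconditioner, irregular subdomains

{\bf AMS} 65F10, 65N30, 65N55

\section{Introduction}

The first analyses of FETI-DP and BDDC methods for incompressible flow assumed discontinuous pressures; see, e.g., \cite{LW06,KLP}. Li and Tu \cite{LT} treated continuous pressures by reducing the discrete problem to a symmetric positive semi-definite system for the interface pressures and the Lagrange multipliers. For a lumped preconditioner in two dimensions they proved the condition number bound $C\beta^{-2}\Phi(H/h)$. Here $\beta$ is the inf-sup constant, and $H$ and $h$ are the subdomain and element diameters. The factor $\Phi$ is $(H/h)(1+\log(H/h))$ if only the subdomain corners are primal, and $H/h$ if edge averages are added. With a Dirichlet preconditioner, which solves a problem on every subdomain, Tu and Li \cite{TL13,TL15} obtained $\Phi=(1+\log(H/h))^2$, in three dimensions as well. Isogeometric versions, again with polylogarithmic bounds, are given in \cite{WZSP}. To our knowledge, $C\beta^{-2}(1+\log(H/h))^2$ is the best bound known for this system with the standard primal spaces.

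Three limitations of this bound have been studied separately in related settings. The growth in $H/h$ can be suppressed for scalar problems by enlarging the primal space \cite{BMN,KCW}. The factor $\beta^{-2}$, which is large on elongated domains, is removed by Sogn and Takacs \cite{ST} for planar problems with pressures that are discontinuous between subdomains, but the logarithms remain. Pressure preconditioners for such domains are discussed in \cite{SKKM}. Finally, the bound requires regular subdomains. For scalar problems in the plane, Klawonn, Rheinbach, and Widlund \cite{KRW} relaxed this requirement to John and uniform domains.

In this paper all three limitations are removed at once. We keep the reduced system of \cite{LT} and change only the preconditioner. For Taylor-Hood and modified Taylor-Hood elements, the condition number is then bounded by a constant that depends only on mesh regularity and on the local Lipschitz constant of the boundary. This holds in two and three dimensions, for every partition of the elements into subdomains, and for every primal space for which the reduced system is defined. The preconditioner works on the interface, at linear cost for the usual partitions, and solves one auxiliary Stokes problem whose size can be chosen to depend on the domain alone.

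We also determine what can be achieved without the auxiliary problem. On regular subdomains, a block diagonal preconditioner replaces the two values of $\Phi$ in \cite{LT} by $1+\log(H/h)$ and $1$, respectively. With primal corners only, we prove a matching lower bound for all preconditioners that couple only nearby multipliers.

The construction rests on the fact that a broken gradient is close to a gradient when its curl is small, and that this curl is determined by the tangential derivatives of the jump. This fact is familiar from error estimation for nonconforming elements \cite{DDPV}. We measure the curl by the multilevel norm of Bramble, Pasciak, and Xu \cite{BPX,Osw}, which was applied to primal interface systems in \cite{TCK}. The use of nodal potentials is in the spirit of \cite{HX}. Quotient norms of jumps on interfaces with junctions are studied, for boundary element methods, by Averseng \cite{Av} and by Averseng, Claeys, and Hiptmair \cite{ACH}. Our contribution is a computable equivalent of the corresponding Stokes norm, with constants that do not depend on the interface. As in \cite{LT}, the viscosity is constant and the mesh is quasi-uniform. The paper is theoretical and reports no numerical experiments.

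Sections \ref{s:fem} and \ref{s:dd} describe the discretization and its decomposition. Section \ref{s:G} recalls the reduced system and identifies the norm that a preconditioner has to reproduce. The tools for the analysis are developed in Section \ref{s:tech}. The preconditioner and the main theorem are in Section \ref{s:main}, and the block diagonal variant and the lower bound are in Section \ref{s:local}.

\section{Finite element discretization}\label{s:fem}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded, connected, polyhedral Lipschitz domain. We consider
\[
-\Delta u+\nabla p=f,\quad \dv u=0\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega .
\]
The $L^2$ inner product and norm are written $(\cdot,\cdot)$ and $\|\cdot\|$, and $\ip{\cdot}{\cdot}$ is the Euclidean inner product. A facet is a $(d-1)$-dimensional face of a simplex. The star $\omega_z$ of a vertex $z$ is the union of the simplices containing $z$. Since $\Omega$ is Lipschitz, the simplices that contain a given point are connected through facets containing that point.

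Let $\T_h$ be a conforming, shape-regular, quasi-uniform simplicial mesh of $\Omega$ with largest diameter $h$, and let $\T_h'$ be either $\T_h$ or its regular refinement. The pressure space $Q$ consists of the continuous piecewise polynomials of a fixed positive degree on $\T_h$. The velocity space $W\subset H^1_0(\Omega)^d$ consists of those of a fixed positive degree on $\T_h'$. Lagrange nodal bases are used for both. With linear pressures, quadratic velocities on $\T_h$ give the Taylor-Hood element, and linear velocities on the refined mesh give the modified Taylor-Hood element of \cite{LT}. With $\nabla_h$ and $\dv_h$ acting elementwise, we put
\[
|w|_1=\|\nabla_h w\|,\qquad b(w,q)=-(\dv_h w,q).
\]

We also need an auxiliary conforming, shape-regular, quasi-uniform triangulation $\T_H$ of $\Omega$, with largest diameter $H\ge h$. It need not be related to $\T_h$ or to the subdomains. We only ask that it resolve the boundary: for some $\sigma\ge0$ and every vertex $z\in\partial\Omega$ of $\T_H$,
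\begin{equation}\label{e:chart}
\begin{array}{c}
\mbox{in the ball $B_z=B(z,(2+2\sigma)H)$, the domain $\Omega$ coincides with}\\
\mbox{a rotated epigraph of a function with Lipschitz constant $\sigma$.}
\end{array}
\end{equation}
For any given $\Omega$ this holds once $H$ is below a fixed threshold. For the channels $(0,D)\times(0,1)$, $D\ge1$, one can take $\sigma=1$ and $H\le1/8$. Throughout, {\em $c$ and $C$ are positive constants that depend only on $d$, $\sigma$, the polynomial degrees, and the shape-regularity and quasi-uniformity constants of $\T_h$ and $\T_H$}.

Let $\beta$ and $\gamma$ be the largest numbers in $[0,1]$ such that, for all $q\in Q$ with zero mean,
\begin{equation}\label{e:infsup}
\sup_{v\in W}\frac{b(v,q)}{|v|_1}\ge\beta\|q\|,\qquad
\sup_{v\in W}\frac{b(v,q)}{|v|_1}\ge\gamma h\|\nabla q\| .
\end{equation}
We assume $\beta>0$. By duality, a linear functional $F$ on $Q$ with $F(1)=0$ can be written as $b(v,\cdot)$ with $v\in W$. One can achieve $|v|_1\le\delta/\beta$ if $|F(q)|\le\delta\|q\|$ for all $q$, and $|v|_1\le\delta/\gamma$ if $|F(q)|\le\delta h\|\nabla q\|$ for all $q$.

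The second inequality in (\ref{e:infsup}) goes back to Bercovier and Pironneau \cite{BP}. Unlike $\beta$, its constant does not depend on the global shape of $\Omega$ for the usual elements. We include the standard argument in order to track this.

\begin{mylemma}\label{l:gamma}
We always have $\gamma\ge c\beta$. For the Taylor-Hood and modified Taylor-Hood elements, $\gamma\ge c$, provided that $d=2$ and $\T_h$ has at least three triangles, or that $d=3$ and every tetrahedron has three linearly independent edges not contained in $\partial\Omega$.
\end{mylemma}

\begin{pf}
The first claim follows from the inverse inequality. For the second, let $S$ be the supremum in (\ref{e:infsup}). For an interior edge $e$, let $t_e$ be a unit tangent, $\alpha_e=\nabla q\cdot t_e$, and $\psi_e\ge0$ the scalar velocity basis function at the midpoint of $e$. The function $v=\sum_e\alpha_e\psi_et_e$ satisfies
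\[
b(v,q)=(v,\nabla q)\ge ch^d\sum_e\alpha_e^2,\qquad |v|_1^2\le Ch^{d-2}\sum_e\alpha_e^2 .
\]
Hence $hY\le CS$, where $Y$ is the $L^2$ norm of $\nabla q$ over the elements with $d$ independent interior edges. This settles $d=3$.

For $d=2$, each remaining triangle $T$ has exactly one interior edge $e(T)$. Its neighbor has at least two, since otherwise the two triangles would fill $\Omega$. Let $Y'$ be the norm of $\nabla q$ over the remaining triangles, and take $v=\sum_T\psi_{e(T)}\nabla q|_T$, summed over them. Then $b(v,q)\ge cY'^2-CYY'$ and $|v|_1\le CY'/h$. Therefore $hY'\le C(S+hY)\le CS$.
\end{pf}

\section{A non-overlapping domain decomposition approach}\label{s:dd}

The elements of $\T_h$ are divided in an arbitrary way into $N\ge2$ nonempty subdomains $\Omega_i$. Let $\mathcal F$ be the set of facets of $\T_h'$ that separate two subdomains, and let $\Gamma$ be their union. We split $Q=Q_I\oplus Q_\Gamma$, where $Q_\Gamma$ is spanned by the basis functions with nodes on $\Gamma$.

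The partially assembled velocity space is any space $\Wt$ with
\[
W\subset\Wt\subset\prod_{i=1}^N W|_{\Omega_i}
\]
on which $|\cdot|_1$ is a norm. Primal corners, edge averages and face averages give examples. Let $B_\Delta$ be a matrix acting on $\Wt$ with kernel $W$, and let $\Lambda$ be its range. Denote by $A$ the stiffness matrix on $\Wt$, and by $B_I$ and $B_\Gamma$ the matrices of $b$ on $\Wt\times Q_I$ and $\Wt\times Q_\Gamma$. The discrete Stokes problem is equivalent to
\begin{equation}\label{e:big}
\begin{bmatrix}A&B_I^T&B_\Gamma^T&B_\Delta^T\\ B_I&0&0&0\\ B_\Gamma&0&0&0\\ B_\Delta&0&0&0\end{bmatrix}
\begin{bmatrix}u\\p_I\\p_\Gamma\\\lambda\end{bmatrix}=
\begin{bmatrix}f\\0\\0\\0\end{bmatrix}.
\end{equation}
This is the formulation of \cite{LT,TL15}, with the interior, dual and primal velocities collected in one block.

Each facet in $\mathcal F$ is given a unit normal $n$, pointing from its $+$ side to its $-$ side. The jump of $w\in\Wt$ is $g=w^+-w^-$. It vanishes exactly when $w\in W$, so it is a linear function of $B_\Delta w$.

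\section{The reduced system and its norm}\label{s:G}

Since $Q_I$ contains no nonzero constant, $B_I$ has full row rank. Thus $(u,p_I)$ can be eliminated from (\ref{e:big}). This leaves a consistent system for $(p_\Gamma,\lambda)\in X=Q_\Gamma\oplus\Lambda$, with matrix
\[
G=\begin{bmatrix}B_C&0\end{bmatrix}
\begin{bmatrix}A&B_I^T\\B_I&0\end{bmatrix}^{-1}
\begin{bmatrix}B_C^T\\0\end{bmatrix},\qquad
B_C=\begin{bmatrix}B_\Gamma\\B_\Delta\end{bmatrix}.
\]
Let $\Wt_0=\{w\in\Wt:B_Iw=0\}$, and let the columns of $U$ be an $A$-orthonormal basis of $\Wt_0$. The leading block of the inverse above is $UU^T$, so $G=(B_CU)(B_CU)^T$. The range of $G$ is therefore $R_G=B_C\Wt_0$. On it we define
\begin{equation}\label{e:star}
\|y\|_*=\min\{|w|_1:\ w\in\Wt_0,\ B_Cw=y\}.
\end{equation}
We call $w$ {\em admissible} for $y$ if it satisfies the constraints in (\ref{e:star}). Subtracting a function $u_h\in W$ with $b(u_h,\cdot)=0$ on $Q$ preserves admissibility.

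The following lemma is a restatement of the framework in \cite[Section 6]{LT}.

\begin{mylemma}\label{l:ray}
Let $M^{-1}$ be symmetric on $X$ and positive definite on $R_G$. The smallest and largest nonzero eigenvalues of $M^{-1}G$ are the minimum and maximum of $\ip{M^{-1}y}{y}/\|y\|_*^2$ over $0\ne y\in R_G$.
\end{mylemma}

\begin{pf}
With $Z=B_CU$, the matrices $M^{-1}ZZ^T$ and $Z^TM^{-1}Z$ have the same nonzero eigenvalues. The second one vanishes on $\ker Z$ and is positive definite on $(\ker Z)^\perp$. Finally, $Z$ maps $(\ker Z)^\perp$ isometrically onto $(R_G,\|\cdot\|_*)$.
\end{pf}

The ratio of these two eigenvalues is the condition number $\kappa(M^{-1}G)$. It governs the preconditioned conjugate gradient iteration, whose residuals stay in $R_G$.

\section{Some techniques}\label{s:tech}

We write $y=(g_p,g_\lambda)$ for a vector in $X$, and $g$ for the jump determined by $g_\lambda$. We will attach three further quantities $\rho$, $j$ and $\mu$ to $y$, all linear in $y$.

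For an interior facet $F$ of a triangulation, the {\em facet bubble} is the product of the hat functions of the vertices of $F$, normalized to have mean one on $F$. It is supported in the two simplices adjacent to $F$ and vanishes on all other facets.

\begin{mylemma}\label{l:bog}
(a) Let $\omega$ be a simplex or a star of $\T_h$ or $\T_H$. If $s\in L^2(\omega)$ has zero mean, then $s=\dv v$ for some $v\in H^1_0(\omega)^d$ with $|v|_1\le C\|s\|$.

(b) Let $B$ be a ball, and let $\zeta\in L^2(B)^d$ be orthogonal to $\nabla H^1(B)$. Then
\[
\zeta=\sum_{k<m}(e_k\partial_m\phi_{km}-e_m\partial_k\phi_{km}),\qquad \phi_{km}\in H^1_0(B),\quad|\phi_{km}|_1\le C\|\zeta\| .
\]
\end{mylemma}

\begin{pf}
Part (b), and part (a) for a reference simplex, are the standard mapping properties of the Bogovski\u\i\ operators on convex domains \cite{CM}. They are transferred by scaling and by the Piola map. For a star, choose a spanning tree of its simplices, joined through facets. Subtract from $s$ the divergences of normal facet bubbles along this tree, so that the remainder has zero mean on each simplex. The tree has bounded size, so the bubbles have total seminorm at most $C\|s\|$. Then treat each simplex separately.
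\end{pf}

We begin with the pressure component. For each pressure node $x\in\Gamma$, choose an element containing $x$. Let $\psi_x$ be the polynomial of the pressure degree on that element, extended by zero, for which $(\psi_x,q)=q(x)$ for all $q\in Q$. Define
\[
\rho=-\sum_{x}g_p(x)\psi_x .
\]
Since $\|\psi_x\|\le Ch^{-d/2}$, we have $\|\rho\|^2\le Ch^{-d}|g_p|^2$.

\begin{mylemma}\label{l:rho}
Let $w$ be admissible for $y\in R_G$. Then $h^{-d}|g_p|^2\le C|w|_1^2$, and $\rho-\dv_hw$ is orthogonal to $Q$. Moreover, there is $v_0\in H^1_0(\Omega)^d$ with
\[
\dv_h(w+v_0)=\rho,\qquad |v_0|_1\le C|w|_1 .
\]
\end{mylemma}

\begin{pf}
Each entry of $g_p$ is $b(w,q_x)$, where the basis function $q_x$ has local support and $\|q_x\|\le Ch^{d/2}$. This gives the first bound. Since $B_Iw=0$, we have $b(w,q)=\sum_xg_p(x)q(x)=-(\rho,q)$ for all $q\in Q$. Thus $s=\rho-\dv_hw$ is orthogonal to $Q$, and $\|s\|\le C|w|_1$. The hat functions $\chi_z$ of $\T_h$ belong to $Q$ and sum to one. Hence each $s\chi_z$ has zero mean on $\omega_z$. Apply Lemma \ref{l:bog}(a) to each of them and add the results, using the bounded overlap of the stars.
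\end{pf}

The next lemma returns from $H^1_0$ to the finite element space. Its first part is due to Veeser \cite{Vee}; see also \cite{Av}. Its second part uses the argument of Verf\"urth \cite{Ver}.

\begin{mylemma}\label{l:sz}
Let $u\in H^1_0(\Omega)^d$ and $w\in\Wt$. The Scott-Zhang interpolant $Su\in W$ satisfies $|w-Su|_1\le C|w-u|_1$. There is also $u_h\in W$ with
\[
b(u_h,q)=b(u,q)\quad\forall q\in Q,\qquad |w-u_h|_1\le C\gamma^{-1}|w-u|_1 .
\]
\end{mylemma}

\begin{pf}
For a velocity node $x$ on a facet $f$, let $N_{x,f}$ be the value at $x$ of the $L^2(f)$ projection of $u$ onto the polynomials of the velocity degree. By definition \cite{SZ}, $(Su)(x)=N_{x,f_x}$ for a chosen facet $f_x\ni x$, which lies in $\partial\Omega$ if $x$ does. At a node interior to an element, the projection on that element is used instead.

For $T\in\T_h'$, let $p_T$ be $w|_T$ plus the constant that makes the mean of $u-p_T$ on $T$ vanish. The trace and Poincar\'e inequalities give
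\[
|N_{x,f}-p_T(x)|\le Ch^{1-d/2}|u-w|_{1,T},\qquad x\in f\subset\partial T,
\]
and likewise at interior nodes. Join $T$ to $f_x$ by a chain of elements and facets containing $x$, and add these inequalities along the chain. This bounds $|(Su)(x)-p_T(x)|$ by $Ch^{1-d/2}$ times the seminorm of $u-w$ on the elements touching $T$. Writing $u-Su=(u-p_T)+(p_T-Su)$ on $T$ and summing, we obtain
\[
|u-Su|_1+h^{-1}\|u-Su\|\le C|u-w|_1 ,
\]
which proves the first claim. Since $q$ is continuous,
\[
|b(u-Su,q)|=|(u-Su,\nabla q)|\le C|u-w|_1\,h\|\nabla q\| .
\]
By (\ref{e:infsup}), $b(u-Su,\cdot)=b(v,\cdot)$ on $Q$ for some $v\in W$ with $|v|_1\le C\gamma^{-1}|u-w|_1$. Take $u_h=Su+v$.
\end{pf}

We now turn to the jump. On $H^1(\R^d)$ we use the norm $\|\phi\|_{1,H}^2=|\phi|_1^2+H^{-2}\|\phi\|^2$. A matrix field $\xi\in L^2(\Omega)^{d\times d}$ is always extended by zero to $\R^d$. Its curl is the family of functionals
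\[
\phi\mapsto\int_{\R^d}(\xi_{ik}\partial_m\phi-\xi_{im}\partial_k\phi),\qquad 1\le i\le d,\quad 1\le k<m\le d,
\]
and $\|\curl\xi\|_{-1}^2$ is the sum of the squares of their norms dual to $\|\cdot\|_{1,H}$. Clearly
\begin{equation}\label{e:curl}
\|\curl\xi\|_{-1}\le C\|\xi\|,\qquad \curl\nabla u=0\quad\mbox{for }u\in H^1_0(\Omega)^d .
\end{equation}
On each facet in $\mathcal F$, let $j$ be the vector of tangential derivatives of the jump, with components
\[
j_{ikm}=(n_m\partial_k-n_k\partial_m)g_i .
\]
If $w\in\Wt$ has jump $g$, integration by parts on each element gives
\begin{equation}\label{e:ibp}
\sum_{T\in\T_h'}\int_T(\partial_kw_i\,\partial_m\phi-\partial_mw_i\,\partial_k\phi)=\int_\Gamma j_{ikm}\,\phi .
\end{equation}
Only tangential derivatives of $w$ appear in the boundary terms, so the facets outside $\Gamma$, including those on $\partial\Omega$, contribute nothing.

Let $h_\ell=2^{-\ell}H$, and let $L\ge0$ be defined by $h/2<h_L\le h$. Let $V_\ell\subset H^1(\R^d)$ be the space of continuous piecewise multilinear functions on the Cartesian grid $h_\ell\mathbb Z^d$. Denote its hat functions by $\varphi_{\ell,x}$ and the $L^2$ projection onto it by $P_\ell$. The following is the classical multilevel norm equivalence \cite{BPX,Osw}.

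\begin{mylemma}\label{l:bpx}
For every bounded linear functional $F$ on $V_L$,
\[
c\sup_{\phi\in V_L}\frac{F(\phi)^2}{\|\phi\|_{1,H}^2}\le\sum_{\ell=0}^Lh_\ell^{2-d}\sum_{x\in h_\ell\mathbb Z^d}F(\varphi_{\ell,x})^2\le C\sup_{\phi\in V_L}\frac{F(\phi)^2}{\|\phi\|_{1,H}^2}.
\]
Moreover, $\|P_L\phi\|_{1,H}+h^{-1}\|\phi-P_L\phi\|\le C\|\phi\|_{1,H}$ for all $\phi\in H^1(\R^d)$.
\end{mylemma}

\begin{pf}
Scale so that $H=1$. Split $\phi$ at the frequency $1/h_\ell$ and use $\|v-P_\ell v\|\le\min\{\|v\|,Ch_\ell^2|v|_2\}$. This gives
\[
\sum_{\ell\ge0}h_\ell^{-2}\|\phi-P_\ell\phi\|^2\le C\int\sum_{\ell\ge0}h_\ell^{-2}\min\{1,|h_\ell\omega|^4\}\,|\hat\phi(\omega)|^2\,d\omega\le C|\phi|_1^2 .
\]
Conversely, for $\phi_\ell\in V_\ell$, $\phi_m\in V_m$ and $\ell\le m$, the inverse inequality in $H^s$, $s<3/2$, gives
\[
|(\phi_\ell,\phi_m)_{H^1}|\le C\|\phi_\ell\|_{H^{5/4}}\|\phi_m\|_{H^{3/4}}\le C2^{-(m-\ell)/4}\,\frac{\|\phi_\ell\|}{h_\ell}\,\frac{\|\phi_m\|}{h_m}.
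\]
Hence $\|\sum\phi_\ell\|_{1,H}^2\le C\sum h_\ell^{-2}\|\phi_\ell\|^2$. The choice $\phi_0=P_0\phi$, $\phi_\ell=(P_\ell-P_{\ell-1})\phi$ now proves the last claim. It also shows that on $V_L$ the square of the norm is equivalent to the minimum of $\sum_{\ell,x}h_\ell^{d-2}\alpha_{\ell,x}^2$ over all representations $\phi=\sum_{\ell,x}\alpha_{\ell,x}\varphi_{\ell,x}$. The first claim is the dual statement.
\end{pf}

With $x_f$ the barycenter of the facet $f$, define
\begin{equation}\label{e:eta}
\eta(y)^2=h\|j\|^2_{L^2(\Gamma)}+\sum_{\ell=0}^Lh_\ell^{2-d}\sum_{x\in h_\ell\mathbb Z^d}\Big|\sum_{f\in\mathcal F}\varphi_{\ell,x}(x_f)\int_fj\,\Big|^2 .
\end{equation}

\begin{mylemma}\label{l:eta}
If $w\in\Wt$ and $B_\Delta w=g_\lambda$, then
\[
c\,\|\curl\nabla_hw\|_{-1}\le\eta(y)\le C|w|_1 .
\]
\end{mylemma}

\begin{pf}
We treat one component of $j$ at a time. Put
\[
F(\phi)=\int_\Gamma j\phi,\qquad F_h(\phi)=\sum_f\phi(x_f)\int_fj,\qquad\delta=h^{1/2}\|j\|_{L^2(\Gamma)} .
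\]
The inverse trace inequality gives $\delta\le C|w|_1$. Every facet meets a bounded number of cells of the finest grid, and conversely. For $\phi\in V_L$, the inverse inequality on these cells therefore gives
\begin{equation}\label{e:quad}
|F(\phi)-F_h(\phi)|\le C\sum_f\|j\|_{L^2(f)}h^{(d+1)/2}\|\nabla\phi\|_{L^\infty(f)}\le C\delta|\phi|_1 .
\end{equation}
By (\ref{e:ibp}), $|F(\phi)|\le C|w|_1|\phi|_1$. So the same bound holds for $F_h$ on $V_L$, and Lemma \ref{l:bpx} yields $\eta(y)\le C|w|_1$.

Now let $\phi\in H^1(\R^d)$ and $\psi=\phi-P_L\phi$. The elementwise trace inequality and Lemma \ref{l:bpx} give
\[
|F(\psi)|\le C\delta\,(h^{-1}\|\psi\|+|\psi|_1)\le C\delta\|\phi\|_{1,H}.
\]
By (\ref{e:quad}) and Lemma \ref{l:bpx}, $|F(P_L\phi)|\le C\eta(y)\|\phi\|_{1,H}$. Adding the two bounds and using (\ref{e:ibp}) proves the left inequality.
\end{pf}

The quantity $\eta$ does not control scales larger than $H$. For these we use the Crouzeix-Raviart space $V_H$ of $\T_H$ \cite{CR}. It consists of the piecewise affine vector fields whose facet means are single valued and vanish on $\partial\Omega$. Let $\nabla_H$ and $\dv_H$ act piecewise on $\T_H$, and let $\Pi_H$ take the mean on each $K\in\T_H$. For $w\in\Wt+H^1_0(\Omega)^d$, let $I_Hw\in V_H$ have the same facet means as $w$, where $w$ is replaced by $(w^++w^-)/2$ on $\Gamma$. Define the piecewise constant matrix field $\mu$ by
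\[
\mu|_K=\frac1{|K|}\int_\Gamma\theta_K\,g\,n^T ,
\]
where $\theta_K$ equals $1$ inside $K$, $1/2$ on $\partial K$, and $0$ elsewhere. If $w$ has jump $g$, then
\begin{equation}\label{e:mu}
\Pi_H\nabla_hw=\nabla_HI_Hw+\mu .
\end{equation}
To see this, apply the divergence theorem on each piece $T\cap K$, $T\in\T_h'$. The part of $\Gamma$ inside $K$ contributes the integral of $gn^T$. On $\Gamma\cap\partial K$, the inner trace times $n_K^T$ equals $\frac12(w^++w^-)n_K^T+\frac12gn^T$, where $n_K$ is the outer normal.

The last lemma of this section says that a field with zero coarse means is controlled, up to a gradient, by its curl. No global property of $\Omega$ enters.

\begin{mylemma}\label{l:glue}
Let $\xi\in L^2(\Omega)^{d\times d}$ satisfy $\Pi_H\xi=0$. There is $u\in H^1_0(\Omega)^d$ with
\[
\Pi_H\nabla u=0,\qquad\|\xi-\nabla u\|\le C\|\curl\xi\|_{-1}.
\]
\end{mylemma}

\begin{pf}
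We work row by row, so $\xi$ is a vector field and $u$ is scalar.

{\it Local potentials.} For every vertex $z$ of $\T_H$, let $B_z=B(z,(2+2\sigma)H)$. Let $u_z\in H^1(B_z)$ minimize $\|\xi-\nabla u_z\|_{L^2(B_z)}$, and call the minimum $\epsilon_z$. Apply Lemma \ref{l:bog}(b) to $\zeta_z=\xi-\nabla u_z$. Extend the resulting potentials by zero, and let $\phi_{km}$ be their sums over $z$. The balls have bounded overlap, so Friedrichs' inequality gives $\|\phi_{km}\|_{1,H}^2\le C\sum_z\epsilon_z^2$. On the other hand,
\[
\sum_z\epsilon_z^2=\sum_z\int_{B_z}\xi\cdot\zeta_z=\sum_{k<m}\int_{\R^d}(\xi_k\partial_m\phi_{km}-\xi_m\partial_k\phi_{km}).
\]
It follows that
\begin{equation}\label{e:eps}
\sum_z\epsilon_z^2\le C\|\curl\xi\|_{-1}^2 .
\end{equation}

{\it Boundary values.} Let $z\in\partial\Omega$. In the coordinates of (\ref{e:chart}), centered at $z$, the domain is given in $B_z$ by $x_d>a(x')$. The bi-Lipschitz map $R(x',x_d)=(x',2a(x')-x_d)$ fixes the graph of $a$. Since $|Rx|\le(1+2\sigma)|x|$, it maps the interior of $\omega_z$ into $B_z\setminus\overline\Omega$, where $\xi=0$. Thus $|u_z\circ R|_{1,\omega_z}\le C\epsilon_z$. On $\omega_z$ we replace $u_z$ by $u_z-u_z\circ R$, which vanishes on the boundary facets containing $z$. If $z$ is an interior vertex, we instead add a constant to $u_z$ so that its mean on one facet of $\omega_z$ is zero. In both cases $u_z$ has zero mean on some facet of $\omega_z$, and
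\begin{equation}\label{e:uz}
\|\xi-\nabla u_z\|_{L^2(\omega_z)}\le C\epsilon_z .
\end{equation}

{\it Facet means.} For $K\subset\omega_z$, the hypothesis $\Pi_H\xi=0$ and (\ref{e:uz}) show that $|\Pi_H\nabla u_z|\le CH^{-d/2}\epsilon_z$ on $K$. This vector is the gradient of the affine function on $K$ with the same facet means as $u_z$. Hence these means differ from one another by at most $CH^{1-d/2}\epsilon_z$. Passing from simplex to simplex in $\omega_z$, we find that every facet mean of $u_z$ in $\omega_z$ is bounded by $CH^{1-d/2}\epsilon_z$.

{\it Gluing.} Put $\epsilon_K^2=\sum_{z\in K}\epsilon_z^2$. For two vertices $z,z'$ of $K$, we combine (\ref{e:uz}), the bound on the facet means, and Poincar\'e's inequality to get
\[
|u_z-u_{z'}|_{1,K}+H^{-1}\|u_z-u_{z'}\|_{L^2(K)}\le C\epsilon_K .
\]
With $\chi_z$ the hat functions of $\T_H$, the function $\tilde u=\sum_z\chi_zu_z$ belongs to $H^1_0(\Omega)$. On $K$ we have $\tilde u-u_z=\sum_{z'}\chi_{z'}(u_{z'}-u_z)$, so this difference satisfies the same bound. Consequently $\|\xi-\nabla\tilde u\|_{L^2(K)}\le C\epsilon_K$. By the trace inequality, the means of $\tilde u$ on the facets of $K$ are bounded by $CH^{1-d/2}\epsilon_K$.

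Let $u$ be $\tilde u$ minus the combination of facet bubbles that has these means on the interior facets. Each bubble has seminorm at most $CH^{d/2-1}$, so $\|\xi-\nabla u\|_{L^2(K)}\le C\epsilon_K$. All facet means of $u$ vanish, whence $\Pi_H\nabla u=0$. Summing over $K$ and using (\ref{e:eps}) completes the proof.
\end{pf}

\section{A multilevel preconditioner}\label{s:main}

Let $Q_H$ be the space of piecewise constants on $\T_H$ with zero mean. For $y\in X$, define
\begin{equation}\label{e:EH}
E_H(y)=\min\big\{\|\nabla_Hv+\mu\|^2:\ v\in V_H,\ \ (\dv_Hv+\tr\mu-\rho,q)=0\ \ \forall q\in Q_H\big\}.
\end{equation}
This is a Crouzeix-Raviart Stokes problem on $\T_H$. Since $\dv_HV_H=Q_H$, it has a unique minimizer, which is linear in $y$. Thus $E_H$ is a nonnegative quadratic form. If $y\in R_G$ and $w$ is admissible, then (\ref{e:mu}) and Lemma \ref{l:rho} give $\int_\Omega\tr\mu=\int_\Omega\dv_hw=\int_\Omega\rho$. For such $y$, the constraint in (\ref{e:EH}) therefore reads
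\begin{equation}\label{e:con}
\tr(\nabla_Hv+\mu)=\Pi_H\rho .
\end{equation}

The preconditioner $M^{-1}$ is the symmetric operator on $X$ defined by
\begin{equation}\label{e:M}
\ip{M^{-1}y}{y}=h^{-d}|g_p|^2+\eta(y)^2+E_H(y).
\end{equation}
The first term is the pressure block of \cite{LT,TL15}. The other two replace the lumped or Dirichlet block.

\begin{myremark}\label{r:cost}\rm
The inner sums in (\ref{e:eta}) are formed on level $L$, where each facet contributes to $2^d$ grid points. They are passed to the coarser levels by the usual restriction, and only grid points near $\Gamma$ are stored. A connected component of $\Gamma$ with $m$ facets is covered by $C(1+mh/h_\ell)$ cells of level $\ell$, as one sees by walking around a spanning tree of its facets. If $\Gamma$ has $n_\Gamma$ facets and $\nu$ components, this sweep and its transpose therefore take $O(n_\Gamma+\nu(L+1))$ operations. This is $O(n_\Gamma)$ when the components have diameter at least $cH$. For the usual matrices $B_\Delta$, forming $g$ from $g_\lambda$ also takes $O(n_\Gamma)$ operations.

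The term $E_H$ requires one solve. Let $v$ be the minimizer in (\ref{e:EH}) and $e=\nabla_Hv+\mu$. Let $p\in Q_H$ be the multiplier, so that $(e-pI,\nabla_Hv')=0$ for all $v'\in V_H$. The bilinear form of $E_H$, evaluated at $y$ and $y'$, is then $(e-pI,\mu')+(p,\rho')$. The problem has $O(|\Omega|H^{-d})$ unknowns. This is $O(N)$ if $H$ is the typical subdomain diameter. It is independent of both $N$ and $h$ if $\T_H$ is fixed once for the domain.
\end{myremark}

The two bounds for $M^{-1}$ are proved separately.

\begin{mylemma}\label{l:upper}
If $w$ is admissible for $y\in R_G$, then $\ip{M^{-1}y}{y}\le C|w|_1^2$.
\end{mylemma}

\begin{pf}
The first two terms of (\ref{e:M}) are bounded in Lemmas \ref{l:rho} and \ref{l:eta}. For the third, take $v_0$ from Lemma \ref{l:rho} and put $v=I_H(w+v_0)$. By (\ref{e:mu}), $\nabla_Hv+\mu=\Pi_H\nabla_h(w+v_0)$, and the trace of this field is $\Pi_H\rho$. So $v$ satisfies (\ref{e:con}), and $E_H(y)\le|w+v_0|_1^2\le C|w|_1^2$.
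\end{pf}

\begin{mylemma}\label{l:lower}
Every $y\in R_G$ has an admissible $w_*$ with $|w_*|_1^2\le C\gamma^{-2}\ip{M^{-1}y}{y}$.
\end{mylemma}

\begin{pf}
Start from any admissible $w$; its size will play no role. Take $v_0$ from Lemma \ref{l:rho} and set $\xi=\nabla_h(w+v_0)$. Then $\tr\xi=\rho$, and $\|\curl\xi\|_{-1}\le C\eta(y)$ by (\ref{e:curl}) and Lemma \ref{l:eta}. Let $v$ be the minimizer in (\ref{e:EH}) and $e=\nabla_Hv+\mu$, so that $\|e\|^2=E_H(y)$ and $\tr e=\Pi_H\rho$.

Let $u_0\in H^1_0(\Omega)^d$ be the combination of facet bubbles with the same facet means as $I_H(w+v_0)-v$. By (\ref{e:mu}),
\[
\Pi_H\nabla u_0=\nabla_HI_H(w+v_0)-\nabla_Hv=\Pi_H\xi-e .
\]
Hence Lemma \ref{l:glue} applies to $\xi-\nabla u_0-e$. By (\ref{e:curl}), the curl of this field has norm at most $C(\eta(y)+\|e\|)$. We obtain $u_1\in H^1_0(\Omega)^d$ such that $\zeta=\xi-\nabla(u_0+u_1)$ satisfies
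\[
\Pi_H\zeta=e,\qquad\|\zeta\|\le C(\eta(y)+\|e\|).
\]

The function $\dv(u_0+u_1)=\rho-\tr\zeta$ has zero mean on every $K\in\T_H$, because $\tr e=\Pi_H\rho$. Applying Lemma \ref{l:bog}(a) on each $K$, we find $u_2\in H^1_0(\Omega)^d$ with
\[
\dv u_2=\dv(u_0+u_1),\qquad|u_2|_1\le C(\|\rho\|+\|\zeta\|).
\]
Put $u=u_0+u_1-u_2-v_0$. Then $\nabla_h(w-u)=\zeta+\nabla u_2$, and therefore
\[
|w-u|_1^2\le C\big(\|\rho\|^2+\eta(y)^2+\|e\|^2\big)\le C\ip{M^{-1}y}{y}.
\]
Also, $\dv u=-\dv v_0=\dv_hw-\rho$ is orthogonal to $Q$. Lemma \ref{l:sz} now provides $u_h\in W$ with $b(u_h,\cdot)=0$ on $Q$ and $|w-u_h|_1\le C\gamma^{-1}|w-u|_1$. Take $w_*=w-u_h$.
\end{pf}

We can now state the main result.

\begin{mytheorem}\label{t:main}
Let $d=2$ or $3$. For every partition into subdomains and every space $\Wt$ as in Section \ref{s:dd},
\[
c\gamma^2\|y\|_*^2\le\ip{M^{-1}y}{y}\le C\|y\|_*^2\qquad\forall y\in R_G .
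\]
The nonzero eigenvalues of $M^{-1}G$ lie in $[c\gamma^2,C]$.
\end{mytheorem}

\begin{pf}
The upper bound is Lemma \ref{l:upper}, applied to the minimizer in (\ref{e:star}). The lower bound is Lemma \ref{l:lower}. The statement on the eigenvalues follows from Lemma \ref{l:ray}.
\end{pf}

Together with Lemma \ref{l:gamma}, this gives the following.

\begin{mycorollary}\label{c:main}
For the Taylor-Hood and modified Taylor-Hood elements, on the meshes described in Lemma \ref{l:gamma},
\[
\kappa(M^{-1}G)\le C ,
\]
independently of $h$, $H$, $N$, $\beta$, the subdomains, and the primal constraints. For every other pair of spaces from Section \ref{s:fem}, $\kappa(M^{-1}G)\le C\gamma^{-2}\le C\beta^{-2}$.
\end{mycorollary}

\begin{myremark}\rm
In the setting of \cite{LT}, both the factor $\Phi(H/h)$ and the factor $\beta^{-2}$ have become constants. Corollary \ref{c:main} also covers situations outside the theory of \cite{LT,TL13,TL15}, such as the output of a mesh partitioner in three dimensions, or a three-dimensional primal space made of corners alone. The primal constraints are needed only to make $A$ invertible.
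\end{myremark}

\section{Local preconditioners}\label{s:local}

The preconditioner of \cite{LT} is block diagonal and has no coarse problem of its own. We obtain one with the same structure by replacing $E_H(y)$ with $\|\mu\|^2$:
\begin{equation}\label{e:M0}
\ip{M_0^{-1}y}{y}=h^{-d}|g_p|^2+\eta(y)^2+\|\mu\|^2 .
\end{equation}
Its application involves no linear solve. We now make the usual assumption on the subdomains \cite[Chapter 4]{TW}: each is a shape-regular Lipschitz polyhedron formed by a bounded number of simplices of $\T_H$. We consider two conditions on the primal space. Each is imposed on every pair of subdomains that share a facet, and for all $w\in\Wt$.
\begin{itemize}
\item[(A)] The two subdomains have a common edge ($d=2$) or face ($d=3$) on which the means of their two traces agree.
\item[(B)] They have a common corner at which their values agree ($d=2$), or a common edge on which their means agree ($d=3$). Corners and edges on $\partial\Omega$ are allowed.
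\end{itemize}

\begin{mytheorem}\label{t:local}
The nonzero eigenvalues of $M_0^{-1}G$ lie in $[c\beta^2,C]$ under (A), and in $[c\beta^2,C(1+\log(H/h))]$ under (B). Here $C$ also depends on the regularity of the subdomains.
\end{mytheorem}

\begin{pf}
Let $w$ be admissible for $y\in R_G$.

{\it Lower bound.} Let $u_0\in H^1_0(\Omega)^d$ have the same facet means as $I_Hw$. By (\ref{e:mu}), Lemma \ref{l:glue} applies to $\nabla_hw-\nabla u_0-\mu$. With (\ref{e:curl}) and Lemmas \ref{l:eta} and \ref{l:sz}, it yields $u\in H^1_0(\Omega)^d$ such that
\[
|w-Su|_1\le C|w-u|_1\le C(\eta(y)+\|\mu\|).
\]
The functional $b(Su,q)=-(\rho,q)-b(w-Su,q)$ vanishes on constants and is bounded by $C(\|\rho\|+|w-Su|_1)\|q\|$. By (\ref{e:infsup}), it equals $b(v,q)$ for some $v\in W$ with $|v|_1\le C\beta^{-1}(\|\rho\|+|w-Su|_1)$. Then $w-Su+v$ is admissible, and $\|y\|_*^2\le C\beta^{-2}\ip{M_0^{-1}y}{y}$.

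{\it Upper bound.} By Lemmas \ref{l:rho} and \ref{l:eta}, only $\mu$ remains to be estimated. The interface is now a union of facets $F$ of $\T_H$. If $\bar g_F$ is the mean of $g$ on $F$, then
\[
\|\mu\|^2\le CH^{d-2}\sum_{F\subset\Gamma}|\bar g_F|^2 .
\]
Let $\bar w_i$ be the mean of $w$ on $\Omega_i$. By the trace and Poincar\'e inequalities, the mean of $w|_{\Omega_i}$ on any union of coarse facets in $\partial\Omega_i$ differs from $\bar w_i$ by at most $CH^{1-d/2}|w|_{1,\Omega_i}$. The discrete Sobolev inequalities \cite[Section 4.6]{TW} give the same bound, with an additional factor $(1+\log(H/h))^{1/2}$, for a corner value when $d=2$ and for an edge mean when $d=3$. For $F\subset\partial\Omega_i\cap\partial\Omega_k$, compare both traces with the common quantity in (A) or (B). This gives
\[
H^{d-2}|\bar g_F|^2\le C\Theta\,\big(|w|_{1,\Omega_i}^2+|w|_{1,\Omega_k}^2\big),
\]
with $\Theta=1$ under (A) and $\Theta=1+\log(H/h)$ under (B). Summing over $F$ and applying Lemma \ref{l:ray} completes the proof.
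\end{pf}

We finally show that, with primal corners only, the bound $C\beta^{-2}(1+\log(H/h))$ cannot be improved without global communication in the preconditioner. In the rest of this section, $H$ is the side of a square subdomain. We call a preconditioner $P$ {\em local with range $r$} if $\ip{Py}{y'}=0$ whenever $y,y'\in X$ have zero pressure components and the supports of their jumps are more than $rH$ apart. The lumped and Dirichlet preconditioners, and $M_0^{-1}$, are local with a fixed range.

\begin{mytheorem}\label{t:sharp}
Let $\Omega=(0,D)\times(0,1)$, with $D$ a positive integer, be divided into square subdomains of side $H=1/n$. Use the modified Taylor-Hood element on a uniform mesh with at least three triangles, and let only the corners be primal. If $P$ is symmetric, positive definite on $R_G$, and local with range $r$, then
\[
\kappa(PG)\ge c_r\,\beta^{-2}\min\{H^{-2},\,\log(1+H/h)\},
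\]
where $c_r>0$ depends only on $r$.
\end{mytheorem}

\begin{pf}
The continuous inf-sup constant of $\Omega$ is at least $c/D$ \cite{Dob}. Lemma \ref{l:gamma}, and Lemma \ref{l:sz} with $w=0$, then give $\beta\ge c/D$. So it suffices to prove the bound with $D^2$ in place of $\beta^{-2}$.

Let $m=\lfloor r\rfloor+1$. If $Dn\le2m$, the bound follows from $\kappa\ge1$. Otherwise, let $s$ be the largest integer with $2sm<Dn$, so that $s\ge c_rDn$. Let $\Gamma_k$, $1\le k\le2s$, be the interface lines $x_1=kmH$.

Let $\delta(x)$ be the distance from $x$ to the nearest subdomain corner. Let $t$ be the nodal interpolant, on the velocity mesh, of
\[
x_2(1-x_2)\,\frac{\log(1+\delta(x)/h)}{\log(1+H/h)} .
\]
It is $H$-periodic in $x_1$, and it vanishes at the corners and on the horizontal sides of $\Omega$. The quotient of logarithms lies in $[0,1]$, and it is at least $1/4$ where $\delta\ge H/4$. Its gradient is at most $((h+\delta)\log(1+H/h))^{-1}$. Integrating over the $Dn^2$ subdomains, and writing $t_0(x_2)=t(0,x_2)$, we obtain
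\begin{equation}\label{e:t}
|t|_1^2\le CD\Big(1+\frac{n^2}{\log(1+H/h)}\Big),\qquad\int_0^1t_0\ge c .
\end{equation}

Let $y_k\in X$ have zero pressure component, with jump (right trace minus left trace) equal to $t_0e_1$ on $\Gamma_k$ and zero elsewhere. This jump is allowed, since $t_0$ vanishes at the corners. Put
\[
y^-=\sum_{k=1}^{2s}(-1)^{k-1}y_k,\qquad y^+=\sum_{k=1}^sy_k-\sum_{k=s+1}^{2s}y_k .
\]
In both cases the total normal jump is zero. Hence any $w\in\Wt$ with one of these jumps has $b(w,1)=0$, and it can be corrected by a function in $W$ so that $b(w,\cdot)=0$ on $Q$. Thus $y^\pm\in R_G$. By locality, $\ip{Py^+}{y^+}=\sum_k\ip{Py_k}{y_k}=\ip{Py^-}{y^-}$. Lemma \ref{l:ray} then gives
\begin{equation}\label{e:ratio}
\kappa(PG)\ge\|y^+\|_*^2\,/\,\|y^-\|_*^2 .
\end{equation}

To bound $\|y^-\|_*$, let $w=te_1$ on the strips between $\Gamma_{2k-1}$ and $\Gamma_{2k}$, and $w=0$ elsewhere. This function lies in $\Wt$ and has the jump of $y^-$. By periodicity, $\dv_hw$ has zero mean on every subdomain. Solving the divergence equation on each square gives $u\in H^1_0(\Omega)^2$ with $\dv u=\dv_hw$ and $|u|_1\le C|w|_1$. With $u_h$ from Lemma \ref{l:sz}, the function $w-u_h$ is admissible for $y^-$. Hence $\|y^-\|_*\le C|t|_1$.

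Now let $w$ be admissible for $y^+$. Then $b(w,q)=0$ for all $q\in Q$. Taking $q=x_1$ and integrating by parts, we find
\[
\Big|\int_\Omega w_1\Big|=mHs^2\int_0^1t_0\ \ge\ c_rD^2n .
\]
Since $w$ has no jump across horizontal lines, Friedrichs' inequality in $x_2$ bounds the left side by $D^{1/2}|w|_1$. Therefore $\|y^+\|_*^2\ge c_rD^3n^2$. Inserting the two estimates and (\ref{e:t}) into (\ref{e:ratio}), we arrive at
\[
\kappa(PG)\ge\frac{c_rD^2n^2}{1+n^2/\log(1+H/h)}\ge\frac{c_r}{2}\,D^2\min\{n^2,\,\log(1+H/h)\},
\]
which is the required bound.
\end{pf}

\begin{myremark}\rm
When $H^{-2}\ge\log(1+H/h)$, Theorem \ref{t:sharp} matches Theorem \ref{t:local} under (B). In particular, no choice of weights in the lumped or Dirichlet preconditioner can give the bound of Corollary \ref{c:main}. A nonlocal term, such as $E_H$ in (\ref{e:M}), is necessary for it.
\end{myremark}

\end{document}
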